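\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Space}{\mathcal{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KD}{\mathfrak{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LSym}{\mathbb{L}\mathrm{Sym}}
\newcommand{\FMP}{\mathrm{Moduli}^{\blacksquare}_{R/k}}
\newcommand{\FMPk}{\mathrm{Moduli}^{\blacksquare,\kappa}_{R/k}}
\newcommand{\Lie}{\mathrm{Lie}^{\pi}_{\Delta,k/R}}
\newcommand{\LieAlgd}{\mathrm{LieAlgd}^{\pi,\blacksquare}_{\Delta,k/R}}
\DeclareMathOperator{\Solid}{Solid}
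\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sqz}{sqz}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

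\begin{document}

\title{Nilpotent Deformation Theory via Cross-Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinitesimal deformation problems are controlled by Lie algebraic structures on their tangent complexes. Marlasca Aparicio recently extended this principle from Artinian to nilpotent bases, by identifying nilpotent formal moduli problems with partition Lie algebroids in ultrasolid modules.

We give a short proof of this theorem in its full generality. We show directly that the tangent complex preserves sifted colimits. Both the equivalence and the existence of the partition Lie algebroid monad then follow formally.

The only computation is a connectivity bound for the cross-effects of the cotangent complex, which we read off from two bar constructions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring with a map to a field $k$. Formal deformation theory probes a moduli space near a $k$-point by means of local Artinian $R$-algebras. When the moduli space is infinite-dimensional, one sees more by allowing all local $R$-algebras with residue field $k$ and nilpotent maximal ideal.

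\begin{example}
Take $R=k$ and write $\mm_A$ for the maximal ideal of $A$. The natural map
\[
\mm_A\otimes_k\prod_{\mathbb N}k\longrightarrow \prod_{\mathbb N}\mm_A
\]
is bijective when $A$ is Artinian. For $A=k\oplus V$, its image consists of the sequences spanning a finite-dimensional subspace of $V$. Nilpotent bases therefore distinguish the two functors. Both have tangent space $\prod_{\mathbb N}k$, which should be regarded as discrete for the first and profinite for the second.
\end{example}

Over Artinian bases, deformation problems were classified by Lurie (\cite{DAGX}) and Pridham (\cite{Pridham}) in characteristic zero, and by Brantner-Mathew (\cite{BM}) in positive and mixed characteristic. Brantner-Waldron (\cite{BW}) and Brantner-Magidson-Nuiten (\cite{BMN}) extended the classification by introducing partition Lie algebroids. The version for nilpotent bases is the main theorem of Marlasca Aparicio's paper \cite{MA26}, and our purpose is to give a simpler proof of it. We first recall the statement.

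\subsection{Ultrasolid modules}

The topology on a tangent space is recorded by the following category, introduced in \cite{MA24}.

\begin{defi}
For an uncountable cardinal $\kappa$, let $\Vect_k^{<\kappa}$ be the category of vector spaces of dimension $<\kappa$. Let $\Solid_k^\kappa$ be the derived $\infty$-category of additive functors from $\Vect_k^{<\kappa}$ to abelian groups, or equivalently the $\infty$-category of additive functors from $\Vect_k^{<\kappa}$ to spectra. It is compactly generated by the \emph{profinite vector spaces} $V^\vee=\Hom(V,-)$.

As $\kappa$ grows, left Kan extension gives fully faithful colimit-preserving functors between these categories. Their union $\Solid_k$ is the $\infty$-category of complexes of \emph{ultrasolid modules}.
\end{defi}

Any unbounded class of cardinals gives the same union. Strong limit cardinals are used in \cite{MA24}; we will use regular ones.

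A complex $M\in\Mod_k$ has a dual $M^\vee=\map(M,-)\in\Solid_k$, where $\map$ denotes the mapping spectrum. Since $M$ is both the sum and the product of its shifted homotopy groups, we have
\begin{equation}\label{eq-dual}
M^\vee\simeq\bigoplus_i(\pi_iM)^\vee[-i].
\end{equation}
By the Yoneda lemma, duality is thus an exact and fully faithful functor $\Mod_k^\op\to\Solid_k$. Its image consists of the complexes with profinite homology, and $M^\vee$ is compact if $M$ is bounded.

\subsection{Nilpotent formal moduli problems}

We call a map of connective objects \emph{surjective} if it is surjective on $\pi_0$. We call a functor to the $\infty$-category $\Space$ of spaces \emph{cohesive} if it preserves the terminal object and pullbacks of pairs of surjections. It is \emph{accessible} if it preserves $\kappa$-filtered colimits for some $\kappa$.

\begin{notation}
Let $\CAlg^{\mathrm{an}}_{R//k}$ be the $\infty$-category of animated $R$-algebras over $k$. We use the following abbreviations.
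\begin{itemize}
\item $\cC\subset\CAlg^{\mathrm{an}}_{R//k}$ consists of the algebras $A$ for which $A\to k$ is surjective. We put $\mm_A=\ker(\pi_0A\to k)$.
\item $\cA\subset\cC$ consists of the \emph{bounded and nilpotent} algebras: those with $\pi_iA=0$ and $\mm_A^i=0$ for $i\gg0$.
\item $\cM=(\Mod_{k,\geq0})_{L_{k/R}[-1]/}$, and $\cM^b\subset\cM$ consists of the objects whose underlying complex is bounded.
\item $\cD=(\Solid_k)_{/L_{k/R}^\vee[1]}$, and $\cD_0\subset\cD$ consists of the coconnective objects with profinite homology. Duality identifies $\cM^\op$ with $\cD_0$.
\end{itemize}
\end{notation}

\begin{defi}
The $\infty$-category $\FMP$ of \emph{nilpotent formal moduli problems} consists of the accessible cohesive functors $\cA\to\Space$.
\end{defi}

An object $V\in\cM$ comes with a derivation $k\to k\oplus V[1]$. Pulling this back along the zero derivation gives a square-zero extension $\sqz(V)\to k$ with fibre $V$. A map $A\to\sqz(V)$ is a nullhomotopy of the composite $k\otimes_AL_{A/R}\to L_{k/R}\to V[1]$. So $\sqz:\cM\to\cC$ has the left adjoint
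\[
\cot(A)=\big(L_{k/R}[-1]\to L_{k/A}[-1]\big).
\]
After dualising, this adjunction gives a monad $\TT_0$ on $\cD_0$, with $\TT_0(V^\vee)=\cot(\sqz V)^\vee$.

\begin{construction}[Tangent complex]
For $F\in\FMP$ there is a unique object $TF\in\cD$ with
\begin{equation}\label{eq-tangent}
\Map_\cD(V^\vee,TF)\simeq F(\sqz V)
\end{equation}
naturally in $V\in\cM^b$ (Lemma \ref{lem-linear}). This is the \emph{tangent complex} of $F$, denoted $T_{k/F}[1]$ in \cite{MA26}.
\end{construction}

\begin{theorem}[Marlasca Aparicio]\label{thm-main}
Let $R\to k$ be any map from a commutative ring to a field.
\begin{enumerate}
\item The monad $\TT_0$ extends uniquely to a sifted-colimit-preserving monad $\Lie$ on $\cD$. Its algebras form the $\infty$-category $\LieAlgd$ of \emph{partition Lie algebroids}.
\item The tangent complex lifts to an equivalence $\FMP\xrightarrow{\simeq}\LieAlgd$.
\end{enumerate}
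\end{theorem}

The proof in \cite{MA26}, the only earlier one we know of, follows the plan of \cite{BM} and \cite{BMN}. One constructs the monad, proves a Koszul duality theorem, and applies Lurie's recognition principle (\cite{DAGX}, Theorem 1.3.12). To carry this out without finiteness hypotheses, \cite{MA26} builds a category of algebras and a truncated monad for each order of nilpotence. These are compared by means of derived adic filtrations and the equivariant topology of partition posets.

We use none of these ingredients. It is easy to see that $T$ is a conservative right adjoint, so the point is to show that it preserves sifted colimits. We argue as follows.
\begin{enumerate}
\item A square-zero extension $A_\eta\to A$ has a cobar resolution $A_\eta\to A_\eta^\bullet$. A functor preserving finite products is cohesive exactly when it sends these resolutions to limit diagrams.
\item The map $L_{k/A_\eta}\to\Tot_nL_{k/A_\eta^\bullet}$ has $(n+1)$-connective fibre. This estimate holds for every $A$, with no nilpotence or finiteness assumption.
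\item The tangent complex extends to product-preserving functors, where it evidently preserves sifted colimits. By the first two steps, forcing such a functor to be cohesive does not change its tangent complex.
\end{enumerate}

\begin{rem}[Earlier work]
Gaitsgory-Rozenblyum (\cite{GR}, Chapter 8) prove monadicity of the tangent complex under finiteness hypotheses, by an argument specific to characteristic zero. Le Grignou-Roca i Lucio (\cite{LR}) give another alternative to Lurie's recognition principle, for Artinian algebras over operads. Presentations by product-preserving functors are used on the Lie side by Hennion (\cite{Hennion}). The idea of determining a monad by its values on coconnective complexes comes from \cite{BM} and \cite{BCN}.

Our estimate uses the cross-effects of Eilenberg-Mac Lane (\cite{EM}) and a connectivity argument going back to Dold-Puppe (\cite{DP}). It is an analyticity statement in the style of Goodwillie (\cite{Goodwillie}). The closest precedent we know is due to Ching-Harper (\cite{CH}), who use cubical estimates to commute Quillen homology with totalisations of connected algebras. The foundational Lemmas \ref{lem-elementary}, \ref{lem-size} and \ref{lem-linear} have counterparts in \cite{MA26}, and we prove them here in full. We do not revisit the results of \cite{MA26} on adic filtrations and truncated algebroids.
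\end{rem}

The paper is organised as follows:
\begin{itemize}
\item Section \ref{sec-prelim} lists the standard results we use and discusses cross-effects.
\item Section \ref{sec-sqz} proves the connectivity estimate.
\item Section \ref{sec-bnil} characterises cohesive functors and deals with questions of size.
\item Section \ref{sec-fmp} shows that the tangent complex is monadic.
\item Section \ref{sec-lie} identifies the monad and concludes the proof.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Standard results}

We grade homologically, so $M$ is $n$-connective if $\pi_iM=0$ for $i<n$. We write $h_A=\Map(A,-)$. Besides the basic formalism of $\infty$-categories and of the cotangent complex, we use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F-sigma} Let $\cE$ be a small $\infty$-category with finite products. The functors $\cE\to\Space$ preserving finite products form a presentable $\infty$-category. Its sifted colimits are pointwise, it is generated under sifted colimits by the $h_A$, and $h_A\sqcup h_B\simeq h_{A\times B}$ (\cite{HTT}, \S5.5.8).

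\item\label{F-loc} Let $W$ be a set of maps in a presentable $\infty$-category. The $W$-local objects form a presentable reflective subcategory. The reflection inverts exactly the \emph{strongly saturated} class generated by $W$: the smallest class containing $W$ and closed under two-out-of-three, cobase change and colimits of arrows (\cite{HTT}, Proposition 5.5.4.15).

\item\label{F-bb} A conservative right adjoint is monadic if its source admits geometric realisations and it preserves them (\cite{HA}, Theorem 4.7.3.5).

\item\label{F-end} Let $G$ be a functor with left adjoint $H$. An action of a monad $\TT$ on $G$ is induced by a map of monads $\TT\to GH$, whose underlying transformation is $\TT\to\TT GH\to GH$ (\cite{HA}, \S4.7.3).

\item\label{F-cube} The partial totalisation $\Tot_nX^\bullet=\lim_{\Delta_{\leq n}}X^\bullet$ is the limit of $X^\bullet$ over the poset of nonempty subsets of $[n]=\{0,\dots,n\}$ (\cite{HA}, Lemma 1.2.4.17).

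\item\label{F-exc} Let $\cB$ be a pointed $\infty$-category with finite colimits, and let $G:\cB\to\Space$ satisfy $G(0)\simeq*$. Then $G$ sends pushouts to pullbacks if and only if $G(V)\to\Omega G(\Sigma V)$ is always an equivalence. Such functors form a stable $\infty$-category (\cite{HA}, Propositions 1.4.2.13 and 1.4.2.16).

\item\label{F-hur} Let $A\to B$ be a map of animated rings whose fibre $I$ is $n$-connective, with $n\geq0$. Then $L_{B/A}$ is $(n+1)$-connective, and the Hurewicz map $B\otimes_AI[1]\to L_{B/A}$ is an isomorphism on $\pi_{n+1}$ (\cite{SAG}, Proposition 25.3.6.1).

\item\label{F-real} Let $X_\bullet$ be a simplicial diagram of $c$-connective complexes with $X_s\simeq0$ for $s<n$. Then $|X_\bullet|$ is $(c+n)$-connective. Indeed, the $s$th layer of the skeletal filtration is a retract of $X_s[s]$.
\end{enumerate}

\subsection{Cross-effects}

\begin{defi}
Let $\cE$ have finite coproducts and let $F:\cE\to\Mod_{k,\geq0}$ be a functor. Given a finite family $(M_i)_{i\in I}$ in $\cE$ and a subset $S\subset I$, put $M_S=\coprod_{i\in S}M_i$. The \emph{cross-effect} $\crs F(M_i)_{i\in I}$ is the total cofibre of the cube $S\mapsto F(M_S)$. Its \emph{order} is $|I|$.
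\end{defi}

Cross-effects are connective, commute with colimits in $F$, and vanish when some $M_i$ is initial. If $F$ preserves geometric realisations, then so do its cross-effects, in each variable.

When $\cE=\Mod_{k,\geq0}$, the maps $M_i\to0$ split the cube in each direction. This gives a decomposition
\begin{equation}\label{eq-split}
F(M_S)\simeq\bigoplus_{J\subset S}\crs F(M_i)_{i\in J},
\end{equation}
under which the maps in the cube are inclusions of summands.

\begin{defi}
An endofunctor of $\Mod_{k,\geq0}$ is \emph{tame} if, for every $n$, its cross-effects of order $n$ are $n$-connective.
\end{defi}

Tame functors are closed under colimits. They also have the following closure property.

\begin{lemma}\label{lem-chain}
Let $F$ and $G$ be endofunctors of $\Mod_{k,\geq0}$. If $F$ is tame and $G$ preserves geometric realisations, then $GF$ is tame.
\end{lemma}

\begin{proof}
We first claim that $\crs G(N_1,\dots,N_r)$ is $(m_1+\dots+m_r)$-connective whenever each $N_j$ is $m_j$-connective, with $m_j\geq0$. This is clear if all $m_j$ vanish. If $m_j>0$, then $N_j$ is the realisation of the \v{C}ech nerve of $0\to N_j$. The $s$th term of this nerve is $N_j[-1]^{\oplus s}$, which is $(m_j-1)$-connective and vanishes for $s=0$. The claim follows from \ref{F-real} by induction on $\sum m_j$.

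Now fix $M_1,\dots,M_n$. For $J\subset\{1,\dots,n\}$, the complex $N_J=\crs F(M_i)_{i\in J}$ is $|J|$-connective. Applying \eqref{eq-split} to $F$ and then to $G$ gives
\[
GF(M_S)\simeq G\Big(\bigoplus_{J\subset S}N_J\Big)\simeq\bigoplus_{\cJ}\crs G(N_J)_{J\in\cJ},
\]
where $\cJ$ runs over the sets of subsets of $S$. The summand indexed by $\cJ$ is present exactly when $S\supset\bigcup\cJ$. So it contributes to the total cofibre only if $\cJ$ covers $\{1,\dots,n\}$. In that case $\sum_{J\in\cJ}|J|\geq n$, and the summand is $n$-connective by the claim.
\end{proof}

\section{Square-zero extensions}\label{sec-sqz}

In this section, algebras are arbitrary objects of $\CAlg^{\mathrm{an}}_{R//k}$.

\subsection{Trivial extensions}

For an algebra $B$ and $M\in\Mod_{k,\geq0}$, let $B\oplus M=B\times_k(k\oplus M)$ be the trivial square-zero extension.

\begin{prop}\label{prop-tame}
For every algebra $B$, the functor $M\mapsto L_{k/B\oplus M}$ is tame.
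\end{prop}

\begin{proof}
Let $H(M)=k\otimes_{B\oplus M}k$. This is a $k$-algebra through the left factor, and it is augmented by multiplication. The bar construction relative to $B$ gives an equivalence of $k$-modules
\[
H(M)\simeq\big|\,k\otimes_B(B\oplus M)^{\otimes_B\bullet}\otimes_Bk\,\big|.
\]
The $s$th term is a sum of functors $k\otimes_BM^{\otimes_Bj}\otimes_Bk$ with $j\leq s$, so its cross-effects of order $n$ vanish when $s<n$. By \ref{F-real}, the functor $H$ is tame. The augmentation ideal $\overline H$ is a retract of $H$, so it is tame too.

For an augmented animated $k$-algebra $E$, put $Q(E)=k\otimes_EL_{E/k}$. Base change for the cotangent complex gives a natural equivalence
\[
L_{k/B\oplus M}\simeq Q(H(M)).
\]
The augmentation ideal functor $E\mapsto\overline E$ is monadic over $\Mod_{k,\geq0}$, and its monad $P=\bigoplus_{a\geq1}\LSym_k^a$ preserves geometric realisations. The functor $Q$ preserves colimits and sends the free algebra on $N$ to $N$. Applying it to the monadic resolution of $H(M)$, we obtain
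\[
L_{k/B\oplus M}\simeq\big|\,P^{\circ\bullet}(\overline H(M))\,\big|.
\]
Each term is tame by Lemma \ref{lem-chain}, and hence so is the colimit.
\end{proof}

\subsection{The cobar resolution}

\begin{construction}[Cobar resolution]\label{con-cobar}
Let $U$ be a $1$-connective complex and $\eta:A\to k\oplus U$ a map of algebras. For $M\in(\Mod_{k,\geq0})_{/U}$, define
\begin{equation}\label{eq-Aeta}
A_\eta(M)=A\times_{k\oplus U}(k\oplus M).
\end{equation}
The algebra $A_\eta:=A_\eta(0)$ is the square-zero extension of $A$ classified by $\eta$.

For a finite set $S$, regard $U^{\oplus S}$ as an object over $U$ by the sum map. Then $A_\eta(U^{\oplus S})$ is a covariant functor of $S$. Restricting it to the sets $\emptyset,[0],[1],\dots$ gives a coaugmented cosimplicial algebra
\[
A_\eta\longrightarrow A_\eta^\bullet,\qquad A^n_\eta=A_\eta(U^{\oplus[n]}).
\]
\end{construction}

\begin{theorem}\label{thm-estimate}
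For all $n\geq0$, the fibre of $L_{k/A_\eta}\to\Tot_nL_{k/A_\eta^\bullet}$ is $(n+1)$-connective.
\end{theorem}

\begin{proof}
Since $k\oplus M\to k\oplus U$ is surjective, the pullback \eqref{eq-Aeta} is computed in $\Mod_R$. It therefore preserves geometric realisations in $M$, and so does the functor
\[
\Gamma:(\Mod_{k,\geq0})_{/U}\to\Mod_{k,\geq0},\qquad \Gamma(M)=L_{k/A_\eta(M)}.
\]
Call an object over $U$ \emph{null} if its structure map factors through $0$. Put $r=n+1$. We claim that for $0\leq j\leq r$ and null objects $M_{j+1},\dots,M_r$, the cross-effect
\[
\crs\Gamma(\underbrace{U,\dots,U}_{j},M_{j+1},\dots,M_r)
\]
is $(r+j)$-connective.

The functor $M\mapsto(M\to0\to U)$ preserves coproducts, and its composite with $A_\eta(-)$ is $M\mapsto A_\eta\oplus M$. So the case $j=0$ is Proposition \ref{prop-tame} for $B=A_\eta$. For $j>0$, write the $j$th copy of $U$ as the realisation, over $U$, of the \v{C}ech nerve of $0\to U$. The terms $U[-1]^{\oplus s}$ of this nerve are connective and null, and the zeroth term vanishes. The claim follows from the case $j-1$ and \ref{F-real}.

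For $j=r$, the claim says that the $r$-cube $S\mapsto\Gamma(U^{\oplus S})$, indexed by $S\subset[n]$, has $2r$-connective total cofibre. The total fibre is the $r$-fold desuspension of the total cofibre, so it is $r$-connective. By \ref{F-cube}, this is the fibre in the statement.
\end{proof}

\begin{example}
Let $A=R=k$ and $U=k[1]$, so that $A_\eta=k[x]/x^2$ and $L_{k/A_\eta}\simeq k[1]\oplus k[2]$. Here $A_\eta^0=k$, and $A^1_\eta=k\oplus k[1]$ is free on a class of degree $1$. Thus $\Tot_0\simeq0$ and $\Tot_1\simeq k[1]$, and the bound is attained for $n=0,1$.
\end{example}

\begin{cor}\label{cor-descent}
The map $|L^\vee_{k/A_\eta^\bullet}|\to L^\vee_{k/A_\eta}$ is an equivalence in $\Solid_k$.
\end{cor}

\begin{proof}
Duality is exact, so by \ref{F-cube} this map is the sequential colimit of the maps $(\Tot_nL_{k/A_\eta^\bullet})^\vee\to L_{k/A_\eta}^\vee$. By Theorem \ref{thm-estimate} and \eqref{eq-dual}, the cofibre of the $n$th map has homology in degrees $<-n$. The colimit of these cofibres is therefore zero.
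\end{proof}

\section{Bounded and nilpotent algebras}\label{sec-bnil}

The subcategory $\cA$ is closed under pullbacks along surjections. Indeed, such a pullback $D=A\times_CB$ is bounded and surjects onto $k$. The kernel of $\pi_0D\to\pi_0A\times\pi_0B$ contains a power of $\mm_D$. Being a quotient of $\pi_1C$, it is also killed by a power of $\mm_D$. In particular, $\cA$ has finite products $A\times_kB$, and cohesive functors preserve them.

\begin{notation}
From now on, $\kappa$ denotes a regular cardinal greater than $\aleph_0$, $|R|$ and $|k|$. We write $\cA^\kappa\subset\cA$ and $\cM^{b,\kappa}\subset\cM^b$ for the objects whose homotopy groups have cardinality $<\kappa$. The homotopy groups of $L_{k/R}$ satisfy the same bound, so we may set $\cD^\kappa=(\Solid_k^\kappa)_{/L_{k/R}^\vee[1]}$.
\end{notation}

A map in $\cA$ is \emph{elementary} if it has the form $A_\eta\to A$ for some $\eta:A\to k\oplus U$ with $U$ bounded and $1$-connective. The next lemma is the usual d\'evissage (\cite{DAGX}, Lemma 1.1.20, and \cite{MA26}, \S4).

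\begin{lemma}\label{lem-elementary}
Every surjection $A\to B$ in $\cA$ is a finite composite of elementary maps. The same holds in $\cA^\kappa$.
\end{lemma}

\begin{proof}
Suppose the fibre $I$ is nonzero. Let $\pi_nI$ be its lowest nonzero homotopy group, and put $V=\pi_nI/\mm_A\pi_nI$. By \ref{F-hur}, we have $\tau_{\leq n+1}(k\otimes_BL_{B/A})\simeq V[n+1]$. The truncation map classifies a map of $A$-algebras $\eta:B\to k\oplus V[n+1]$, and hence a factorisation $A\to B_\eta\to B$.

By the definition of the Hurewicz map, the induced map of fibres $I\to V[n]$ is the quotient map on $\pi_n$. So $A\to B_\eta$ is again surjective. Its fibre has the same homotopy groups as $I$, except that $\pi_nI$ is replaced by $\mm_A\pi_nI$. As $\mm_A$ is nilpotent and $I$ is bounded, repeating this step finitely often makes the fibre zero. If $A$ and $B$ lie in $\cA^\kappa$, so does every algebra used.
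\end{proof}

\begin{cor}\label{cor-conservative}
A map of cohesive functors on $\cA$ is an equivalence if it is so on $k\oplus U$ for every bounded connective $U$.
\end{cor}

\begin{proof}
Factor $A\to k$ into elementary maps, and induct using $F(B_\eta)\simeq F(B)\times_{F(k\oplus U)}F(k)$.
\end{proof}

\begin{prop}\label{prop-criterion}
Let $F:\cA^\kappa\to\Space$ preserve finite products. Then $F$ is cohesive if and only if $F(A_\eta)\to\Tot F(A_\eta^\bullet)$ is an equivalence for every $\eta:A\to k\oplus U$ in $\cA^\kappa$ with $U$ $1$-connective.
\end{prop}

\begin{proof}
If $S$ is nonempty, the sum map $U^{\oplus S}\to U$ splits, so $k\oplus U^{\oplus S}\to k\oplus U$ is the projection from a product. Since $F$ preserves pullbacks along such projections, we get an equivalence of cosimplicial spaces
\[
F(A_\eta^\bullet)\simeq F(A)\times_{F(k\oplus U)}F(k\oplus U^{\oplus[\bullet]}).
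\]
The coaugmented cosimplicial complex $0\to U^{\oplus[\bullet]}$ is split, because it is the \v{C}ech conerve of the map $0\to U$, which has a retraction. Every functor sends it to a limit diagram, and so
\[
\Tot F(A_\eta^\bullet)\simeq F(A)\times_{F(k\oplus U)}F(k).
\]
The condition in the statement thus says that $F$ preserves the pullback square defining each $A_\eta$. This holds if $F$ is cohesive.

Conversely, suppose that it holds. The pullback of $A_\eta\to A$ along a map $g:B\to A$ is $B_{\eta g}\to B$, and $F$ preserves this pullback by the pasting law. By Lemma \ref{lem-elementary}, $F$ then preserves pullbacks along all surjections.
\end{proof}

The last lemma of this section lets us work one cardinal at a time. The countability argument in its first paragraph is taken from (\cite{MA26}, \S6).

\begin{lemma}\label{lem-size}
Let $\cE$ be $\cA$ or $\cM^b$. Left Kan extension identifies the cohesive functors on $\cE^\kappa$ with the cohesive functors on $\cE$ that preserve $\kappa$-filtered colimits.
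\end{lemma}

\begin{proof}
The subcategory $\cE$ is closed under $\kappa$-filtered colimits in $\CAlg^{\mathrm{an}}_{R//k}$, respectively in $\cM$. Indeed, a failure of boundedness or nilpotence in the colimit would be witnessed by countably many homotopy classes, and these would all lift to a single stage. The objects of $\cE^\kappa$ are $\kappa$-compact, since they can be built from fewer than $\kappa$ cells.

Next, every cospan of surjections $X_1\to X_0\leftarrow X_2$ in $\cE$ is a $\kappa$-filtered colimit of such cospans in $\cE^\kappa$. To see this, represent it by simplicial $R$-algebras over $k$, respectively by chain complexes under a model of $L_{k/R}[-1]$ of cardinality $<\kappa$. Consider the subdiagrams $(Y_i)$ of cardinality $<\kappa$ such that
\begin{itemize}
\item each map $\pi_*Y_i\to\pi_*X_i$ is injective;
\item the maps $Y_1\to Y_0\leftarrow Y_2$ are surjective on $\pi_0$, as is $Y_0\to k$ in the case of algebras.
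\end{itemize}
These lie in $\cE^\kappa$. Any set of fewer than $\kappa$ elements is contained in one of them: adjoin the required nullhomotopies, preimages and homotopies, and repeat countably many times. So these subdiagrams form a $\kappa$-filtered poset with union $(X_i)$.

In particular $\cE^\kappa$ generates $\cE$ under $\kappa$-filtered colimits, so $\cE\simeq\Ind_\kappa(\cE^\kappa)$ (\cite{HTT}, Proposition 5.3.5.11). Left Kan extension therefore identifies functors on $\cE^\kappa$ with functors on $\cE$ preserving $\kappa$-filtered colimits. It respects cohesiveness by the previous paragraph, since filtered colimits commute with pullbacks.
\end{proof}

We write $\FMPk\subset\FMP$ for the functors preserving $\kappa$-filtered colimits, and identify them with cohesive functors on $\cA^\kappa$. Every small diagram in $\FMP$ lies in some $\FMPk$. The inclusion of $\FMPk$ preserves colimits, because it is left adjoint to restriction.

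\section{Nilpotent formal moduli problems}\label{sec-fmp}

\subsection{The tangent complex}

We begin with the linear algebra needed to define $T$. Compare (\cite{MA24}, Proposition 2.25), (\cite{BMN}, Proposition 3.15) and (\cite{MA26}, \S6).

\begin{lemma}\label{lem-linear}
The functor $y:X\mapsto\Map_\cD((-)^\vee,X)$ identifies $\cD^\kappa$ with the cohesive functors on $\cM^{b,\kappa}$. It also identifies $\cD^\kappa$ with the cohesive functors on $\cM^b$ that preserve $\kappa$-filtered colimits.
\end{lemma}

\begin{proof}
Let $\cB$ be the $\infty$-category of bounded connective complexes with homotopy groups of cardinality $<\kappa$. Pullback squares of surjections in $\cB$ are pushouts, and they include the squares exhibiting $V\simeq\Omega\Sigma V$. So the cohesive functors on $\cB$ are the functors in \ref{F-exc}. They form a stable $\infty$-category, compactly generated by the corepresentable functors.

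The functor $X\mapsto\Map((-)^\vee,X)$ from $\Solid_k^\kappa$ to this category preserves finite limits and filtered colimits, hence all colimits. It sends the compact generators $V^\vee$, for $V\in\cB$, to the corepresentable functors. By the Yoneda lemma it preserves mapping spaces out of these generators. It is therefore an equivalence.

This equivalence sends $L_{k/R}^\vee[1]$ to $N=\Map(L_{k/R}[-1],-)$, which classifies the left fibration $\cM^{b,\kappa}\to\cB$. Taking fibres gives an equivalence
\[
\Fun(\cB,\Space)_{/N}\simeq\Fun(\cM^{b,\kappa},\Space).
\]
A square of spaces over a pullback square is a pullback if and only if all its squares of fibres are. So the cohesive functors on the two sides correspond, and the first assertion follows.

For the second, Lemma \ref{lem-size} leaves us to check that $yX$ preserves $\kappa$-filtered colimits when $X\in\cD^\kappa$. Passing to fibres, it is enough to check this for the functor $V\mapsto\map(V^\vee,Y)$ on bounded connective complexes, where $Y\in\Solid_k^\kappa$. For a generator $Y=W^\vee$ this functor is $\map(W,-)$, and $W$ is $\kappa$-compact. The property passes to shifts and colimits in $Y$, because each $V^\vee$ is compact.
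\end{proof}

The fibre sequence $V\to\sqz V\to k$ shows that $\sqz:\cM^b\to\cA$ preserves the terminal object, surjections, their pullbacks, and $\kappa$-filtered colimits. By the lemma, \eqref{eq-tangent} defines a functor $T:\FMP\to\cD$, and $T$ sends $\FMPk$ into $\cD^\kappa$.

Since $y$ is fully faithful, every $X\in\cD^\kappa$ is the canonical colimit
\begin{equation}\label{eq-dense}
X\simeq\colim_{V^\vee\to X,\ V\in\cM^{b,\kappa}}V^\vee.
\end{equation}
The indexing category has finite coproducts, so it is sifted.

\begin{example}\label{ex-rep}
For $A\in\cC$, the restriction of $h_A$ to $\cA$ is a nilpotent formal moduli problem. We have $h_A(\sqz V)\simeq\Map_\cM(\cot A,V)$, so $Th_A\simeq\cot(A)^\vee$, naturally in $A$.
\end{example}

\begin{rem}
In (\cite{MA26}, \S6), a cohesive functor $F$ is only required to become accessible after composition with $\sqz$. This gives the same category. Suppose that $F\circ\sqz$ preserves $\kappa$-filtered colimits, and let $F'$ be the left Kan extension of $F|_{\cA^\kappa}$. By Lemma \ref{lem-size}, $F'$ is cohesive and $F'\to F$ is an equivalence on each $\sqz V$. Then $F'\simeq F$ by Corollary \ref{cor-conservative}.
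\end{rem}

\subsection{Sifted colimits}

\begin{theorem}\label{thm-sifted}
The $\infty$-category $\FMP$ has small colimits, and $T:\FMP\to\cD$ preserves sifted colimits.
\end{theorem}

\begin{proof}
It suffices to prove this for $T:\FMPk\to\cD^\kappa$. Let $\cP$ be the $\infty$-category of functors $\cA^\kappa\to\Space$ preserving finite products. By Proposition \ref{prop-criterion}, $\FMPk\subset\cP$ consists of the objects that are local for the set of maps
\[
w_\eta:|h_{A_\eta^\bullet}|\longrightarrow h_{A_\eta}.
\]
By \ref{F-sigma} and \ref{F-loc}, it is presentable, and there is a reflection $\lambda:\cP\to\FMPk$.

As $\cD^\kappa$ is cocomplete, the restricted Yoneda embedding $y:\cD^\kappa\to\Fun(\cM^{b,\kappa},\Space)$ has a left adjoint $\ell$. Define
\[
\partial:\cP\to\cD^\kappa,\qquad\partial Y=\ell(Y\circ\sqz).
\]
This functor preserves sifted colimits, since these are pointwise in $\cP$. It restricts to $T$ on $\FMPk$, since $\ell y\simeq\id$. By Example \ref{ex-rep}, $\partial(w_\eta)$ is the map $|\cot(A_\eta^\bullet)^\vee|\to\cot(A_\eta)^\vee$, which is an equivalence by Corollary \ref{cor-descent}.

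Let $\cW$ be the class of maps $f$ in $\cP$ such that $\partial(f\sqcup\id_Z)$ is an equivalence for every $Z\in\cP$. We make two observations.
\begin{enumerate}
\item \emph{Each $w_\eta$ lies in $\cW$.} The arrow $\partial(w_\eta\sqcup\id_Z)$ commutes with sifted colimits in $Z$, so by \ref{F-sigma} we may assume $Z=h_B$. Let $\eta'$ be the composite $A\times_kB\to A\xrightarrow{\eta}k\oplus U$. Then $A_\eta(M)\times_kB\simeq(A\times_kB)_{\eta'}(M)$, naturally in $M$. So $w_\eta\sqcup\id_{h_B}\simeq w_{\eta'}$, and $\partial$ inverts this map.

\item \emph{The class $\cW$ is strongly saturated.} It contains the equivalences, satisfies two-out-of-three, and is closed under sifted colimits of arrows. It is closed under finite coproducts, since $f\sqcup g=(f\sqcup\id)\circ(\id\sqcup g)$. Hence it is closed under all colimits of arrows. This includes cobase change, because the cobase change of $f:X\to Y$ along $X\to X'$ is the pushout of $f\leftarrow\id_X\to\id_{X'}$.
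\end{enumerate}
By \ref{F-loc}, each unit map $Y\to\lambda Y$ lies in $\cW$. Taking $Z$ initial, we find that $\partial Y\to T\lambda Y$ is an equivalence.

Now let $(F_i)$ be a sifted diagram in $\FMPk$, and let $Y$ be its colimit in $\cP$. Its colimit in $\FMPk$ is $\lambda Y$, and the comparison map is the composite of equivalences
\[
\colim_iTF_i\simeq\colim_i\partial F_i\simeq\partial Y\simeq T\lambda Y.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-monadic}
The functor $T$ has a left adjoint $\Free$ and is monadic. The monad $\TT=T\circ\Free$ preserves sifted colimits.
\end{cor}

\begin{proof}
For $V\in\cM^b$, the functor $\Map_\cD(V^\vee,T(-))$ is corepresented by $h_{\sqz V}$, by \eqref{eq-tangent} and the Yoneda lemma. Since $\FMP$ has small colimits, \eqref{eq-dense} shows that $\Map_\cD(X,T(-))$ is corepresentable for every $X$. Thus $T$ has a left adjoint. It is conservative by Corollary \ref{cor-conservative} and preserves sifted colimits by Theorem \ref{thm-sifted}, so \ref{F-bb} applies.
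\end{proof}

\section{Partition Lie algebroids}\label{sec-lie}

It remains to compare $\TT$ with the monad $\TT_0$ from the introduction.

\begin{prop}\label{prop-restrict}
The monad $\TT$ preserves $\cD_0$, and its restriction to $\cD_0$ is equivalent to $\TT_0$ as a monad.
\end{prop}

\begin{proof}
By Example \ref{ex-rep}, the functor $G:\cC^\op\to\cD_0$ given by $A\mapsto Th_A$ is $\cot(-)^\vee$. Its left adjoint is $V^\vee\mapsto\sqz V$, and its monad is $\TT_0$. For $V\in\cM$, the unit $V^\vee\to Th_{\sqz V}$ corresponds to a natural map
\[
\varphi_V:\Free(V^\vee)\longrightarrow h_{\sqz V}.
\]
For bounded $V$, this is an equivalence by the proof of Corollary \ref{cor-monadic}. In general, $V^\vee\simeq\colim_n(\tau_{\leq n}V)^\vee$ by \eqref{eq-dual}. We also have $h_{\sqz V}\simeq\colim_nh_{\sqz\tau_{\leq n}V}$ pointwise, because the objects of $\cA$ are truncated and $\sqz V\to\sqz\tau_{\leq n}V$ is an equivalence on $n$-truncations. So $\varphi_V$ is a colimit of equivalences, and is an equivalence for every $V$. In particular, $\TT$ preserves $\cD_0$.

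The action of $\TT$ on $T$ now restricts to an action of $\TT|_{\cD_0}$ on $G$. By \ref{F-end}, this action comes from a map of monads $\TT|_{\cD_0}\to\TT_0$. Its component at $V^\vee$ is $T(\varphi_V)$, which is an equivalence.
\end{proof}

\begin{lemma}\label{lem-unique}
The space of sifted-colimit-preserving monads on $\cD$ extending $\TT_0$ is empty or contractible.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be sifted-colimit-preserving endofunctors of $\cD$. By \eqref{eq-dense}, the restrictions of $G$ to $\cD^\kappa$ and to $\cD_0\cap\cD^\kappa$ are both left Kan extended from the objects $V^\vee$ with $V\in\cM^{b,\kappa}$. So the spaces of transformations $G\to G'$ over these two subcategories agree. Taking the limit over $\kappa$, the same is true for $\cD$ and $\cD_0$.

Restriction to $\cD_0$ is therefore a fully faithful monoidal functor on the sifted-colimit-preserving endofunctors that preserve $\cD_0$. It follows that it is fully faithful on monads.
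\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Corollary \ref{cor-monadic} and Proposition \ref{prop-restrict}, $\TT$ is a sifted-colimit-preserving extension of $\TT_0$. By Lemma \ref{lem-unique} it is the only one. This proves (1) and identifies $\Lie$ with $\TT$. Since $T$ is monadic, it lifts to an equivalence
\[
\FMP\xrightarrow{\ \simeq\ }\mathrm{Alg}_{\TT}(\cD)=\LieAlgd,
\]
which proves (2).
\end{proof}

\begin{rem}
Let $\KD(A)$ denote $\cot(A)^\vee$ with its natural $\TT_0$-action. By the proof of Proposition \ref{prop-restrict}, the equivalence sends $h_A$ to $\KD(A)$. The Yoneda lemma then shows that its inverse is
\[
\mathfrak g\longmapsto\Map_{\LieAlgd}(\KD(-),\mathfrak g),
\]
so it agrees with the equivalence of \cite{MA26}. The Yoneda lemma also shows that $\KD$ is fully faithful on $\cA$, and that it sends pullbacks of surjections in $\cA$ to pushouts. These two Koszul duality statements are the main inputs to the original proof; here they are consequences of the theorem.
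\end{rem}

\end{document}
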